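# Singular sets in minimization problems for the $p(x)$-Laplacian with exponent close to one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lederman and Wolanski proved that the free boundary of a nonnegative local minimizer of $\int_\Omega\big(\frac{|\nabla v|^{p(x)}}{p(x)}+\lambda(x)\chi_{\{v>0\}}+fv\big)dx$ is $C^{1,\alpha}$ outside a singular set of zero $\mathcal H^{N-1}$-measure. We prove that, where $p(x)$ is close to $1$, this set is empty if $N\le7$ and discrete if $N=8$. If $N\ge9$ it has dimension at most $N-8+\eta$, with $\eta\to0$ as $p\to1$. The same holds for limits of minimizers of the associated singular perturbation problem.

We also construct a singular minimizer in $\mathbb R^8$ for every $p$ close to $1$. Thus the critical dimension for these exponents is exactly eight, which is larger than for the Laplacian.

## 1. Introduction

The subject of this paper is the size of the singular set of the free boundary for nonnegative local minimizers of
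$$J(v)=\int_\Omega\Big(\frac{|\nabla v|^{p(x)}}{p(x)}+\lambda(x)\chi_{\{v>0\}}+fv\Big)dx.\tag{1.1}$$
For $p\equiv2$ and $f\equiv0$ this is the functional of Alt and Caffarelli [AC]. In that case the monotonicity formula of Weiss [W] reduces the question to the study of cones. Singular minimizing cones do not exist for $N\le6$, by [CJK], [JS] and the recent preprint [O]. They do exist for $N=7$ [DJ].

Lederman and Wolanski [LW2] showed that nonnegative local minimizers of (1.1) solve
$$\Delta_{p(x)}u=f\ \text{ in }\{u>0\},\qquad |\nabla u|=\lambda^*(x):=\Big(\frac{p(x)}{p(x)-1}\lambda(x)\Big)^{1/p(x)}\ \text{ on }\partial\{u>0\}.$$
Their main theorem states that the free boundary is $C^{1,\alpha}$ outside a closed set $\Sigma(u)$ with $\mathcal H^{N-1}(\Sigma(u))=0$. They reached the same conclusion for limits, as $\varepsilon\to0$, of nonnegative local minimizers of
$$J_\varepsilon(v)=\int_\Omega\Big(\frac{|\nabla v|^{p_\varepsilon(x)}}{p_\varepsilon(x)}+B_\varepsilon(v)+f^\varepsilon v\Big)dx,\qquad B_\varepsilon(s)=\int_0^{s/\varepsilon}\beta.\tag{1.2}$$

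For $p\ne2$ the reduction to cones is not available. The best general estimate we know of is due to De Rosa, Neumayer and Yu [DNY]. For constant $p,\lambda$ and $f\equiv0$, they prove that $\mathcal H^{N-2-\eta}(\Sigma(u))=0$ for some $\eta>0$, and that $\Sigma(u)=\emptyset$ if $N=2$. This leaves open whether singularities occur in $\mathbb R^3$.

Here we determine the first singular dimension for exponents close to $1$. We keep the hypotheses of [LW2] and treat both (1.1) and (1.2). We prove (Theorem 6.1) that for every $\eta>0$ there is $p_0=p_0(N,\eta)>1$ such that
$$\Sigma(u)\cap\{p\le p_0\}\quad\text{is}\quad\begin{cases}\text{empty}&\text{if }N\le7,\\ \text{discrete}&\text{if }N=8,\\ \mathcal H^{N-8+\eta}\text{-null}&\text{if }N\ge9.\end{cases}$$
The number eight is optimal: for every constant $p$ close to $1$ there are minimizers with an $(N-8)$-dimensional singular set (Theorem 5.1). By [DJ], the conclusion fails for $p\equiv2$.

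The threshold $p_0$ comes from compactness and is not explicit, and we do not know whether $\eta$ can be removed. For the remaining exponents we only carry the bound of [DNY] over to (1.1) and (1.2) (Corollary 6.2).

The proof rests on two results about blow-up limits. The first is that their positivity sets minimize perimeter, at every scale, up to an error $C(p-1)^{1/(N+1)}$ (Theorem 3.1). The second is a Liouville theorem for flat blow-up limits, with a flatness threshold independent of $p\in(1,2]$ (Theorem 4.1). The ellipticity of the equation degenerates as $p\to1$, so the usual flatness theorems do not give such a threshold. We argue instead by a dichotomy. If $p-1$ is below a fixed power of the flatness, we use almost minimality of the perimeter. Otherwise we use the equation, through estimates that lose only powers of $p-1$.

The problem with constant $p\ne2$ was first treated by Danielli and Petrosyan [DP]. Petrosyan [P] obtained full regularity in low dimensions for $p$ near $2$. Ferrari and Lederman [FL] recovered the $\mathcal H^{N-1}$ estimate for (1.1) by viscosity methods. The $\Gamma$-limit as $p\to1$ was studied by Kawohl and Shahgholian [KS].

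The general plan of inheriting regularity from minimal surfaces through a uniform flatness theorem was used by Caffarelli and Valdinoci [CV] for nonlocal perimeters, and by De Silva and Savin [DS] for the Alt–Phillips functional. Our example perturbs the foliation of Bombieri, De Giorgi and Giusti [BDG] and uses a calibration of the type in [ABD].

The paper is arranged as follows. Section 2 recalls the known theory and introduces blow-up limits. Sections 3 and 4 contain the two results just described, Section 5 the example, and Section 6 the regularity theorems. An Appendix contains the material on minimal surfaces.

### 1.1. Preliminaries on flat sets

For an open set $E$ let $d_E=\operatorname{dist}(\cdot,E^c)-\operatorname{dist}(\cdot,E)$ and $E_{x,r}=(E-x)/r$. We write $E_k\to E$ if $d_{E_k}\to d_E$ locally uniformly. This is convergence in the metric
$$\mathbf d(E,F)=\sum_{j\ge1}2^{-j}\min\Big\{1,\sup_{B_j}|d_E-d_F|\Big\},$$
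and it implies local Hausdorff convergence of the boundaries.

For $x\in\partial E$, the *flatness* $\sigma_E(x,r)$ is the least $\sigma\ge0$ such that, for some unit vector $e$,
$$B_r(x)\cap\{(y-x)\cdot e>\sigma r\}\subset E,\qquad B_r(x)\cap\{(y-x)\cdot e<-\sigma r\}\subset E^c.$$
If $E_k\to E$, $\partial E_k\ni x_k\to x$ and $r_k\to r>0$, the definitions give
$$\sigma_E(x,r)\le\liminf_k\sigma_{E_k}(x_k,r_k)\le\limsup_k\sigma_{E_k}(x_k,r_k)\le2\sigma_E(x,2r).\tag{1.3}$$

We denote by $\mathcal M$ the family of sets $F$ that locally minimize perimeter in $\mathbb R^N$ and satisfy $0\in\partial F$. Each is represented by the open set of its density points.

### 1.2. Assumptions

Throughout, $\Omega\subset\mathbb R^N$ is a domain and $N\ge2$.

**Assumptions on the data.** As in [LW2, Theorems 5.2 and 5.4], for some $q>\max\{1,N/2\}$,
$$1<p_{\min}\le p\le p_{\max}<\infty,\qquad p\in W^{1,\infty}\cap W^{2,q},\qquad f\in L^\infty\cap W^{1,q}.$$
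The function $\lambda$ is Hölder continuous and lies between two positive constants.

**Assumptions on $u$.** We call $u$ a *minimizer* in either of two cases.

1. $u$ is a bounded nonnegative local minimizer of (1.1). That is, it minimizes $J$ under compactly supported perturbations.
2. $u$ is a locally uniform limit of uniformly bounded nonnegative local minimizers of (1.2), along a sequence $\varepsilon\to0$. Here the $p_\varepsilon$ are uniformly Lipschitz with values in $[p_{\min},p_{\max}]$, $p_\varepsilon\to p$ locally uniformly, and $f^\varepsilon\to f$ weakly-$*$ in $L^\infty$. The function $\beta$ is Lipschitz, positive in $(0,1)$ and zero elsewhere, and $\lambda\equiv\int\beta$.

### 1.3. Notation

- $E=\{u>0\}$, $\ \Gamma=\Omega\cap\partial E$, $\ L_t=\{0<u<t\}$.
- A point of $\Gamma$ is *regular* if, near it, $E$ is the region above a $C^{1,\alpha}$ graph. The other points form $\Sigma(u)$.
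- $P(F;B)$ is the perimeter of $F$ in $B$. Integrals over $\Gamma$ are taken with respect to $\mathcal H^{N-1}$.
- In Sections 3–5, constants are independent of $p$ and $u$.

## 2. Minimizers and their blow-up limits

We begin with the known results that we use.

**Theorem 2.1** (Lederman–Wolanski). *Let $u$ be a minimizer and $\Omega'\subset\subset\Omega$. There are $c,r_0,\sigma_0>0$ such that the following hold.*

(a) *$u$ is locally Lipschitz, $\Delta_{p(x)}u=f$ in $E$, and $\limsup_{E\ni x\to x_0}|\nabla u(x)|\le\lambda^*(x_0)$ for $x_0\in\Gamma$.*

(b) *For $x\in\Gamma\cap\Omega'$ and $r\le r_0$ we have $\sup_{B_r(x)}u\ge cr$ and $|B_r(x)\setminus E|\ge cr^N$. Also $u\ge c\operatorname{dist}(\cdot,\{u=0\})$ at the points of $\Omega'$ where this distance is at most $r_0$.*

(c) *$E$ has locally finite perimeter, with perimeter measure $\mathcal H^{N-1}\lfloor\Gamma$, and $\Delta_{p(x)}u-f\chi_E=(\lambda^*)^{p-1}\mathcal H^{N-1}\lfloor\Gamma$.*

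(d) *If $x\in\Gamma\cap\Omega'$ and $\sigma_E(x,r)\le\sigma_0$ for some $r\le r_0$, then $x$ is regular.*

Parts (a) and (b) are in [LW2, Sections 3–5]. For (c) see [LW2, Theorems 5.2 and 5.4] and [LW1, Section 2]. Part (d) is the flatness theorem of [LW1, Section 4]. The constants here may degenerate as $p_{\min}\to1$.

**Definition 2.1.** For a constant $p>1$, let $\mathcal G_p$ be the class of functions $v\ge0$ on $\mathbb R^N$ with $|\nabla v|\le1$ and $0\in\partial\{v>0\}$ that minimize
$$\int_B\big(|\nabla v|^p+(p-1)\chi_{\{v>0\}}\big)dx$$
in every ball $B$, with respect to their own boundary values.

Theorem 2.1 applies to these functions, with $\lambda^*\equiv1$ and $f\equiv0$. They arise as follows.

**Proposition 2.1.** *Let $u$ be a minimizer, $\Gamma\ni x_k\to x_0\in\Omega$ and $r_k\to0$. Along a subsequence, $u_k(x)=u(x_k+r_kx)/(\lambda^*(x_0)r_k)$ converges locally uniformly to some $v\in\mathcal G_{p(x_0)}$, and $E_{x_k,r_k}\to\{v>0\}$.*

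*Proof.* Theorem 2.1(a) gives the convergence and $|\nabla v|\le1$. By (b), every zero of $v$ is a limit of zeros of $u_k$, and every limit of points of $\{u_k>0\}$ lies in $\overline{\{v>0\}}$. So the sets converge and $0\in\partial\{v>0\}$.

By [LW2, Proposition 3.2 and Theorem 4.2(i)], $v$ is minimal among Lipschitz competitors. Given $z\in v+W_0^{1,p(x_0)}(B)$, take $z_j\in v+C_0^\infty(B)$ converging to $z$ in norm and a.e. For $\delta>0$, the competitors $\tilde z_j=z_j-\delta\operatorname{dist}(\cdot,\partial B)$ are Lipschitz and satisfy $\limsup_j|\{\tilde z_j>0\}|\le|\{z>0\}|$. Let $j\to\infty$ and then $\delta\to0$. ∎

## 3. Global minimizers and the perimeter

In this section and the next, $p=1+m$ with $0<m\le1$, and $u\in\mathcal G_p$. Put $w=|\nabla u|$ and $X=w^{p-2}\nabla u$, with $X=0$ where $w=0$. Then $|X|\le1$, and Theorem 2.1(c) reads
$$\int_EX\cdot\nabla\varphi=-\int_\Gamma\varphi\tag{3.1}$$
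for Lipschitz $\varphi$ with compact support. Testing with a cutoff $\zeta$, with $\zeta\min\{u,t\}$, and with $|\varphi|$ gives, respectively,
$$\mathcal H^{N-1}(\Gamma\cap B_r(x))\le Cr^{N-1},\qquad\int_{B_r(x)\cap L_t}w^p\le Ctr^{N-1},\qquad|D(\varphi\chi_E)|(\mathbb R^N)\le2\int_E|\nabla\varphi|.\tag{3.2}$$

Our first estimate says that the layers $L_t$ are thin, and that $w$ is close to $1$ on average in them.

**Lemma 3.1.** *There is $c_0=c_0(N)\in(0,\frac12]$ such that, for every ball $B$ of radius $r$,*
$$|B\cap L_t|\le Ctr^{N-1}\qquad\text{if }t\le c_0mr,\tag{3.3}$$
$$\int_{B\cap L_t}(1-w^p)\le C\Big(\frac t{mr}\Big)^{1/2}tr^{N-1}\qquad\text{if }t\le c_0^2mr.\tag{3.4}$$

*Proof.* Let $0<a\le T\le r$. Let $\zeta$ be a cutoff equal to $1$ in $B$, supported in $2B$, with $|\nabla\zeta|\le C/r$. Set
$$v=\big(u-a\zeta(1-u/T)^+\big)^+,\qquad L=2B\cap L_T,\qquad A=L\cap\{v=0\},\qquad\rho=1+a\zeta/T.$$
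Then $v=u$ outside $L$, $A\supset B\cap L_{a/2}$, and $\nabla v=\rho\nabla u+O(a/r)$ in $L\setminus A$. Minimality gives
$$m|A|+\int_Lw^p\le\int_{L\setminus A}\rho^pw^p+C\frac ar|L|,$$
while (3.1) with $\varphi=u-v$ gives
$$\int_Lw^p=\int_{L\setminus A}\rho w^p+O\Big(\frac ar|L|\Big).$$
Since $\rho^m-1\le m(\rho-1)$, these imply
$$|A|\le\int_{L\setminus A}\rho(\rho-1)w^p+\frac{Ca}{mr}|L|,\qquad\int_Aw^p\ge\int_{L\setminus A}(\rho-1)w^p-\frac{Ca}r|L|.$$
Subtracting, and using $\rho-1\le a/T$ and (3.2), we obtain
$$\int_{B\cap L_{a/2}}(1-w^p)\le C\frac{a^2}Tr^{N-1}+\frac{Ca}{mr}|2B\cap L_T|.\tag{3.5}$$

For $\kappa\le\frac12$ let
$$\Lambda=\sup_{x,r}\frac{|B_r(x)\cap L_{\kappa r}|}{\kappa r^N},$$
which is finite. Taking $a=T=2\kappa r$ in (3.5) and using (3.2), we get $\Lambda\le C+C\kappa\Lambda/m$. Hence $\Lambda\le C$ when $\kappa\le c_0m$, which is (3.3).

Finally, let $t=\delta^2mr$ with $\delta\le c_0$. Then (3.4) follows from (3.5) with $a=2t$ and $T=2\delta mr$, together with (3.3) in $2B$. ∎

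A Poincaré inequality follows.

**Corollary 3.1.** *If $\varphi$ is Lipschitz, has compact support and vanishes in $\{u\ge t\}$, then*
$$\int_E\varphi^2\le C\frac{t^2}{m^2}\int_E|\nabla\varphi|^2.$$

*Proof.* Divide $\mathbb R^N$ into cubes of side $Kt/m$, with $K=K(N)$ large. By (3.3), $\varphi^2\chi_E$ vanishes on at least half of each cube. The Poincaré inequality in $BV$ and (3.2) give $\int_E\varphi^2\le C\frac tm\int_E|\varphi||\nabla\varphi|$. Now apply the Cauchy–Schwarz inequality. ∎

We can now compare $E$ with arbitrary sets.

**Theorem 3.1.** *If $E\triangle F\subset\subset B_r(x)$, then*
$$P(E;B_r(x))\le P(F;B_r(x))+C(N)\,m^{1/(N+1)}r^{N-1}.$$

*Proof.* We may assume that the ball is $B_1$, since the condition $0\in\Gamma$ is not used. Let $\omega=m^{1/(N+1)}$ and $t=\omega^N$, so that $m/t=\omega$. By (3.3) in a ball of radius $3/(c_0\omega)$,
$$|B_3\cap L_t|\le C\omega.$$

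Let $u_1=\min\{u/t,1\}$, and let $u_2$ be the mollification of $\chi_F$ at scale $t$. With a cutoff $\zeta$ equal to $1$ in $B_2$ and supported in $B_3$, define
$$v=t\big(\zeta u_2+(1-\zeta)u_1\big)+(u-t)^+.$$
Then $v=u$ outside $B_3$ and $|\nabla v|\le C$. Since $\big||\xi|^p-|\xi|\big|\le Cm$ for $|\xi|\le C$, minimality yields $\int_{B_3}|\nabla u|\le\int_{B_3}|\nabla v|+Cm$. Now $|\nabla u|=t|\nabla u_1|+|\nabla(u-t)^+|$, so
$$\int\zeta|\nabla u_1|\le\int\zeta|\nabla u_2|+C\int_{B_3\setminus B_2}|u_1-u_2|+C\omega.$$

Outside $B_2$, $u_2$ is the mollification of $\chi_E$. Thus both $u_1$ and $u_2$ are within $C\omega$ of $\chi_E$ in $L^1(B_3\setminus B_2)$. Moreover, by (3.2),
$$\int\zeta|\nabla u_2|\le P(F;B_1)+\int_{\Gamma\setminus B_1}\zeta+Ct.$$
On the other hand, (3.1) with $\varphi=\zeta(1-u_1)$ gives
$$\int\zeta|\nabla u_1|\ge\int\zeta X\cdot\nabla u_1\ge\int_\Gamma\zeta-C|B_3\cap L_t|.$$
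Combining these estimates proves the theorem. ∎

**Corollary 3.2.** *For every $\delta>0$ there is $m_\delta=m_\delta(N)>0$ such that $\mathbf d(E,\mathcal M)<\delta$ whenever $m\le m_\delta$.*

*Proof.* Let $m_k\to0$ and let $E_k$ be the corresponding sets, or any translates and dilates of them. By (3.2), a subsequence converges in $L^1_{\rm loc}$. By Theorem 3.1 and the usual cut-and-paste argument [M, Chapter 21], the limit $F$ locally minimizes perimeter.

Let $\vartheta$ be as in Theorem A.1(a). It follows by contradiction that, for small $m$,
$$|E\cap B_r(x)|\le\vartheta r^N\quad\Longrightarrow\quad|E\cap B_{r/2}(x)|\le\vartheta(r/4)^N.$$
If the left inequality holds, then by iteration it holds in $B_{4^{-j}r}(y)$ for all $y\in B_{r/4}(x)$ and $j\ge1$. So $E$ has no density points in $B_{r/4}(x)$. The same applies to $E^c$.

By Theorem 2.1(b), both $E$ and $E^c$ therefore have measure at least $\vartheta r^N$ in every ball $B_r(x)$ centered on $\Gamma$. Together with the $L^1_{\rm loc}$ convergence, this gives $0\in\partial F$ and $E_k\to F$. ∎

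## 4. Flat global minimizers

The aim of this section is the following result.

**Theorem 4.1.** *There is $\varepsilon_1=\varepsilon_1(N)>0$ such that, if $1<p\le2$, $u\in\mathcal G_p$ and*
$$\sigma:=\sup_{x\in\Gamma,\ r>0}\sigma_E(x,r)\le\varepsilon_1,$$
*then $E$ is a half-space.*

We must show that $\sigma=0$. For the rest of the section we assume that $\sigma$ is positive and small. After a translation, a dilation and a rotation, we may also assume that
$$\sigma_E(0,1)\ge\sigma/2,\quad\text{and the flatness in }B_1\text{ is attained in the direction }e_N.\tag{4.1}$$

**Lemma 4.1.** *Let $x\in\Gamma$, $r=|y-x|>0$ and $\ell=C\sigma\big(\log(2+|x|)+|\log r|\big)$. Then $y\in E$ if $y_N-x_N>\ell r$, and $y\notin\overline E$ if $y_N-x_N<-\ell r$.*

*Proof.* Suppose two balls centered on $\Gamma$ are nested and the ratio of their radii is at most $4$. Then their directions of flatness differ by at most $C\sigma$. We join $B_{2r}(x)$ to $B_1(0)$ by a chain of such pairs passing through $B_{2+|x|}(x)$ and $B_{4+2|x|}(0)$. This takes at most $C(\log(2+|x|)+|\log r|)$ steps. ∎

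The next estimate is the main step. It shows that $u_{x_N}$ differs from $1$ by much less than $\sigma$, unless $m$ is very small.

**Proposition 4.1.** *Let $K\ge1$ and $m\ge\sigma^{3(N+1)}$. If $\sigma$ is small, depending only on $N$ and $K$, then*
$$\int_{E\cap B_K}(1-u_{x_N})\le C(N,K)\,\sigma^{3/2}.$$

*Proof.* Set
$$\tau=\sigma^{3/2},\qquad R=(m\tau)^{-8},\qquad s=R^{-2N-4},\qquad d=\operatorname{dist}(\cdot,E^c).$$
The logarithms of $R$ and $1/(\tau s)$ are at most $C|\log\sigma|$. Hence, for $x\in\Gamma\cap B_{3R}$ and $\tau s/2\le r\le2s$, Lemma 4.1 holds with $\ell=C\sigma|\log\sigma|$. For small $\sigma$ we have $\ell^2\le\tau/2$.

**Step 1.** We claim that
$$(\overline E\cap B_{2R})+se_N\subset E,\qquad d(y+se_N)\ge(1-\tau/2)s\quad\text{for }y\in\Gamma\cap B_R.\tag{4.2}$$
If $x\in\overline E\cap B_{2R}$ and $x+se_N\notin E$, the segment between them contains a point of $\Gamma$. One endpoint is at distance at least $s/2$ from that point, contradicting Lemma 4.1.

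Next, suppose $z\notin E$ and $|z-y-se_N|<(1-\tau/2)s$. Then $r=|z-y|$ lies in $[\tau s/2,2s]$, so $z_N-y_N\le\ell r$. This gives
$$|z-y-se_N|^2\ge r^2-2\ell rs+s^2\ge(1-\ell^2)s^2\ge(1-\tau/2)s^2,$$
again a contradiction.

**Step 2.** Let $S=\{y\in\Gamma\cap B_R:\ u(y+se_N)<(1-\tau)s\}$. We show that
$$\mathcal H^{N-1}(S)\le CR^{-2}.\tag{4.3}$$
The function $h=\min\{d-u,s\}$ is nonnegative, vanishes on $\Gamma$, and satisfies $X\cdot\nabla h\le1-w^p$. We use (3.1) with $\varphi=h\zeta(4s-u)^+$, where $\zeta$ is a cutoff between $B_{2R}$ and $B_{4R}$, and get
$$\int_{L_{4s}}h\zeta w^p\le4s\int_{L_{4s}}\zeta(1-w^p)+\frac{Cs^2}R|B_{4R}\cap L_{4s}|.$$
Since $h\le s$ and $mR\ge1$, Lemma 3.1 gives
$$\int_{B_{2R}\cap L_{4s}}h\le Cs^{5/2}R^{N-1}.$$

If $y\in S$, then by (4.2) the ball $B_{\tau s/8}(y+se_N)$ lies in $L_{4s}$, and $h\ge\tau s/4$ there. So a maximal $\tau s/4$-separated subset of $S$ has at most $Cs^{5/2}R^{N-1}(\tau s)^{-N-1}$ points. By (3.2),
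$$\mathcal H^{N-1}(S)\le Cs^{1/2}\tau^{-2}R^{N-1}\le CR^{-2}.$$

**Step 3.** We prove a Caccioppoli inequality up to $\Gamma$. Let
$$u_s=u(\cdot+se_N),\qquad X_s=X(\cdot+se_N),\qquad\hat u=(1-s\tau)u,\qquad\hat X=(1-s\tau)^mX,$$
$$g=1-\frac{u_s-\hat u}s=1-\frac{u_s-u}s-\tau u.$$
Fix $k\ge\tau$ and put $\psi=(g-k)^+$. Then $\psi\le2$, and $\psi=0$ in $\{u\ge2/\tau\}$. By (4.3), $\int_{\Gamma\cap B_R}\psi\le CR^{-2}$.

Let $\zeta\in C_0^\infty(B_R)$ satisfy $0\le\zeta\le1$ and $R|\nabla\zeta|+R^2|D^2\zeta|\le C$. Put $A=E\cap\{\psi>0\}\cap\operatorname{supp}\zeta$.

By (4.2), $X_s$ is divergence free in a neighborhood of $\overline E\cap B_{2R}$. As $|X_s|\le1$, the Gauss–Green formula gives $\int_EX_s\cdot\nabla(\psi\zeta^2)\ge-\int_\Gamma\psi\zeta^2$. Subtracting $(1-s\tau)^m$ times (3.1), we find
$$\int_E(X_s-\hat X)\cdot\nabla(\psi\zeta^2)\ge-s\tau\int_\Gamma\psi\zeta^2\ge-CsR^{-2}.$$
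The Hessian of $|\xi|^p/p$ is at least $mI$ in the unit ball, so $(X_s-\hat X)\cdot\nabla\psi\le-ms|\nabla\psi|^2$. Writing $\Phi=\chi_E\psi\nabla(\zeta^2)$, we obtain
$$ms\int_E\zeta^2|\nabla\psi|^2\le\int\Phi\cdot(X_s-X)+\int\Phi\cdot(X-\hat X)+CsR^{-2}.$$

The second integral on the right is at most $Cs|A|/R$. In the first we move the translation onto $\Phi$. This is a discrete form of an integration by parts familiar from the $C^{1,\alpha}$ theory [D]. By (3.2),
$$\int\Phi\cdot(X_s-X)\le\|\Phi(\cdot-se_N)-\Phi\|_{L^1}\le s|D\Phi|(\mathbb R^N)\le\frac{Cs}R\int_A\zeta|\nabla\psi|+\frac{Cs}{R^2}|A|.$$
Young's inequality now gives $\int_E|\nabla(\psi\zeta)|^2\le Cm^{-2}(R^{-1}|A|+R^{-2})$. By Corollary 3.1 with $t=2/\tau$,
$$\int_E\psi^2\zeta^2\le\frac C{m^4\tau^2}\big(R^{-1}|A|+R^{-2}\big).\tag{4.4}$$

**Step 4.** We perform finitely many steps of De Giorgi's iteration. Let
$$A_j=E\cap\{g>j\tau\}\cap B_{2^{-j}R},\qquad1\le j\le2N+3.$$
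Since $(m\tau)^{-4}=R^{1/2}$, inequality (4.4) with $k=j\tau$ yields
$$|A_{j+1}|\le CR^{-1/2}|A_j|+CR^{-3/2}.$$
From $|A_1|\le CR^N$ we get $|A_{2N+3}|\le C/R\le C\tau$. For small $\sigma$ we have $2^{-2N-3}R\ge K$. As $u\le K$ in $B_K$, it follows that
$$\int_{E\cap B_K}\Big(1-\frac{u_s-u}s\Big)\le C(N,K)\tau.$$
The left side is the average, over $t\in(0,s)$, of the integral of $1-u_{x_N}$ over $(E\cap B_K)+te_N$. By (3.2), these sets differ from $E\cap B_K$ by measure at most $C(N,K)s$. Since $s\le\tau$, the proof is complete. ∎

*Proof of Theorem 4.1.* Suppose there is a sequence of exponents and minimizers with $0<\sigma\to0$, normalized by (4.1). We omit the index and write $x=(x',x_N)$.

By Lemma 4.1, within a fixed ball $B_K$ the set $E$ contains $\{x_N>C_K\sigma\}$ and misses $\{x_N<-C_K\sigma\}$. Moreover,
$$|x_N-y_N|\le C_K\sigma(|x'-y'|+\sigma)^{1/2}\qquad\text{for }x,y\in\Gamma\cap B_K.$$
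By the Arzelà–Ascoli argument there are a subsequence and $Z\in C(\mathbb R^{N-1})$ such that, on bounded sets,
$$\{x_N>\sigma Z(x')+o(\sigma)\}\subset E\subset\{x_N>\sigma Z(x')-o(\sigma)\}.\tag{4.5}$$
Lemma 4.1 also gives $Z(0)=0$ and $|Z(x')|\le C|x'|\log|x'|$ for $|x'|\ge2$.

It suffices to prove that $Z$ is harmonic. Indeed, $Z$ is then linear, so $\sigma_E(0,1)=o(\sigma)$, contrary to (4.1). Passing to a further subsequence, we are in one of two cases.

**Case 1: $m\le\sigma^{3(N+1)}$.** Suppose $Z$ is not superharmonic. Then there are a ball $B'\subset\mathbb R^{N-1}$ and a smooth $\varphi$ such that $\Delta\varphi>0$ in $\overline{B'}$, $\varphi<Z$ on $\partial B'$, and $\varphi>Z$ somewhere in $B'$. Adding a small constant to $\varphi$, we may assume that the graph of $\sigma\varphi$ meets $\Gamma$ in an $\mathcal H^{N-1}$-null set. By (4.5),
$$D=E\cap\{x'\in B',\ -1<x_N<\sigma\varphi(x')\}$$
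is compactly contained in $B'\times(-1,1)$, and $|D|\ge c\sigma$.

The unit field $\mathbf n=(-\sigma\nabla\varphi,1)/\sqrt{1+\sigma^2|\nabla\varphi|^2}$ is the outer normal to $D$ along the graph, and $\operatorname{div}\mathbf n\le-c\sigma$. In a fixed large ball $B$, the Gauss–Green formula and Theorem 3.1 give
$$c\sigma^2\le-\int_D\operatorname{div}\mathbf n\le P(E;B)-P(E\setminus D;B)\le C\sigma^3,$$
a contradiction. The same argument applied to $E^c$ shows that $Z$ is subharmonic.

**Case 2: $m\ge\sigma^{3(N+1)}$.** Let $\varphi\in C_0^\infty(\mathbb R^{N-1})$ and $\xi\in C_0^\infty(1,2)$ with $\int\xi=1$. For small $\sigma$, the function $\varphi(x')\xi(x_N)$ is supported in $E$. Note that $|X-\nabla u|=w^m-w\le1-u_{x_N}$. By (3.1) and Proposition 4.1,
$$0=\int X\cdot\nabla(\varphi\xi)=-\int u\,\xi\,\Delta\varphi+O(\sigma^{3/2}).$$
On the support of $\varphi\xi$, (4.5) and Proposition 4.1 also give
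$$u(x',x_N)=\int_{-1}^{x_N}\big(\chi_E-\chi_E(1-u_{x_N})\big)(x',t)\,dt=x_N-\sigma Z(x')+o(\sigma)\quad\text{in }L^1.$$
Dividing by $\sigma$, we obtain $\int Z\Delta\varphi=0$. So $Z$ is harmonic. ∎

## 5. A singular minimizer in dimension eight

For $x=(x^1,x^2)\in\mathbb R^4\times\mathbb R^4$ write $|x^1|=r\cos\theta$ and $|x^2|=r\sin\theta$. Again $p=1+m$. We look for $U=rg(\theta)$ with
$$\nabla U=w\nu,\qquad\nu=\cos\gamma\,e_r-\sin\gamma\,e_\theta,\qquad g=w\cos\gamma,$$
where $w$ and $\gamma$ depend on $\theta$. We have $r\operatorname{div}\nu=(7-\gamma')\cos\gamma-6\cot2\theta\sin\gamma$. Put $k=\cot\gamma$ and $y=\cot2\theta$. The equation $\Delta_pU=0$ and the compatibility condition $g'=-w\sin\gamma$ become
$$\gamma'=1+\frac{6k(k-y)}{k^2+m},\qquad\frac{w'}w=(\gamma'-1)\tan\gamma.\tag{5.1}$$

Near the origin the first equation has the Briot–Bouquet form $\theta\gamma'=7\theta-3\gamma+\cdots$. So it has an odd analytic solution $\gamma=\frac74\theta+O(\theta^3)$ on an interval $[0,\theta_1]$, with bounds uniform in $m\in[0,1]$.

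**Lemma 5.1.** *For small $m>0$, $\gamma$ increases to $\pi/2$ at some $\theta_0\in(\frac\pi4,\frac\pi4+6\sqrt m]$, and $0<k-y\le k+C\sqrt m$ on $(0,\theta_0]$. For $m=0$ the solution exists on $(0,\frac\pi4)$ and satisfies $y<k<\frac74y$.*

*Proof.* At a point where $\gamma=2\theta$ we would have $\gamma'=1$. Hence $\gamma<2\theta$, $k>y$ and $\gamma'\ge1$ until $\gamma$ reaches $\pi/2$.

The inequality $k<\frac74y+6\sqrt m$ holds near $0$. At a first point of equality in $(0,\frac\pi4)$ we have $k-y\ge\frac37k$ and $k^2\ge36m$. Thus $\gamma'\ge1+\frac{18}7\cdot\frac{36}{37}>\frac72$, and
$$\Big(k-\frac74y\Big)'=-(1+k^2)\gamma'+\frac72(1+y^2)<0,$$
which is impossible. This proves the case $m=0$. For $m>0$ it gives $k(\frac\pi4)\le6\sqrt m$. Since $\gamma'\ge1$, the bound on $\theta_0$ follows, and so $y\ge-C\sqrt m$. ∎

By (5.1), $w'/w=6(k-y)/(k^2+m)$ is positive and bounded on $(0,\theta_0]$. We normalize $w(\theta_0)=1$ and set $U=0$ for $\theta\ge\theta_0$. Then $|\nabla U|\le1$.

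**Theorem 5.1.** *There is $p_1>1$ such that $U\in\mathcal G_p$ for every $p\in(1,p_1]$, and $\Sigma(U)=\{0\}$. Extended trivially to $\mathbb R^N$, $N\ge8$, it is a minimizer with singular set $\{0\}\times\mathbb R^{N-8}$.*

*Proof.* The free boundary is the cone $\{\theta=\theta_0\}$, and the last assertion follows from Fubini's theorem. So we only have to prove minimality in $\mathbb R^8$.

**Step 1.** Since $g$ is strictly decreasing, we can define $W$ on $[0,g(0)]$ by $W(g(\theta))=w(\theta)$. Then $W(0)=1$ and $|\nabla U|=W(U/r)$ in $\{U>0\}$.

On $[0,\theta_1]$, both $\log g$ and $\log w$ are analytic in $\theta^2$, with derivatives $-\frac78$ and $\frac{21}{32}$ at $0$. After reducing $\theta_1$, the first two derivatives of $\log W(\xi)$ with respect to $\log\xi$ are therefore bounded there, uniformly in $m$. We extend $W$ to $\xi>g(0)$ as a positive decreasing $C^2$ function with bounds of the same kind. Put
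$$a(r)=-m\frac{\xi W'(\xi)}{W(\xi)},\qquad b(r)=-mW'(\xi),\qquad\xi=\frac1r.$$
We claim that
$$|a|+|b|+r|a'|+r|b'|\le C\sqrt m.\tag{5.2}$$

For $\xi\ge g(\theta_1)$ this holds because $b=aW/\xi$ and $W/\xi\le C$. For $\xi=g(\theta)$ with $\theta_1\le\theta<\theta_0$, (5.1) gives
$$b=\frac{6m(k-y)\sqrt{1+k^2}}{k^2+m},\qquad a=b\cos\gamma,\qquad r\frac d{dr}=k\frac d{d\theta}.$$
By Lemma 5.1, the functions $k$, $y$, $\gamma'$, $k'$ and $y'$ are uniformly bounded on this interval, and $0<k-y\le C\sqrt{k^2+m}$. This proves (5.2).

**Step 2.** The equation $\operatorname{div}(W(U/r)^m\nu)=0$ shows that
$$r\operatorname{div}\nu=b-a\,\nu\cdot e_r\qquad\text{on }\{U=1\}.$$
For small $m$, Lemma A.1 provides a continuous unit field $\mathbf n$ that satisfies this equation in all of $\mathbb R^8\setminus\{0\}$ and equals $\nu$ on $\{U=1\}$. For $t>0$ define
$$\Xi(x,t)=W(t/r)^m\,\mathbf n(x/t),\qquad Y(x,t)=\int_0^t\Xi(x,t')\,dt'.$$
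Then $\operatorname{div}_x\Xi=-\frac mp\partial_t\big(W(t/r)^p\big)$, and the origin is removable because $|\Xi|\le1$. Hence $p\operatorname{div}_xY=m(1-W(t/r)^p)$.

Let $B$ be a ball and $v\in U+W_0^{1,p}(B)$. Replacing $v$ by $v^+$, we may assume $v\ge0$. The chain rule, justified by mollifying $\Xi$ in $x$, and Young's inequality give
$$p\operatorname{div}\big[Y(x,v(x))\big]=p\,\Xi(x,v)\cdot\nabla v+m\big(1-W(v/r)^p\big)\le|\nabla v|^p+m\chi_{\{v>0\}}.$$
All three expressions vanish a.e. on $\{v=0\}$. Equality holds for $v=U$, since $\Xi(x,U)=w^m\nu$ by homogeneity. The integral of the left side over $B$ depends only on the boundary values of $v$. Thus $U$ is a minimizer. ∎

## 6. Regularity of the free boundary

We return to a minimizer $u$ as in Section 1.2. Let $x_0\in\Gamma$ and $\delta>0$, and suppose that $p(x_0)\le1+\min\{m_\delta,\frac12\}$. By Proposition 2.1 and Corollary 3.2, arguing by contradiction, there are a ball $B$ centered at $x_0$ and $r_0<\operatorname{dist}(B,\partial\Omega)$ such that
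$$p\le2\ \text{ in }B,\qquad\mathbf d(E_{x,r},\mathcal M)<\delta\quad\text{for all }x\in\Gamma\cap B,\ 0<r\le r_0.\tag{6.1}$$

In this situation the flatness threshold depends only on the dimension.

**Lemma 6.1.** *There are $\varepsilon_0,\delta_0>0$, depending only on $N$, with the following property. If (6.1) holds with $\delta\le\delta_0$, $x\in\Gamma\cap B$, and $\sigma_E(x,r)\le\varepsilon_0$ for some $r\le r_0$, then $x$ is regular.*

*Proof.* Take $\varepsilon_*,C_*$ from Theorem A.1(b) and let $\varepsilon_0=\min\{\varepsilon_*,\varepsilon_1\}$. Fix $\rho_0\le\frac18$ with $4C_*\rho_0<\varepsilon_0$. By (1.3), Theorem A.1(b) and the compactness of $\mathcal M$, there is $\delta_0$ such that the following holds. If $0\in\partial G$, $\mathbf d(G,\mathcal M)<\delta_0$ and $\sigma_G(0,1)\le\varepsilon_0$, then
$$\sigma_G(y,\rho)\le\varepsilon_0\qquad\text{for }y\in\partial G\cap B_{1/4},\quad\rho_0^2\le\rho\le\rho_0.$$

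We apply this to $E_{x,r}$, and then successively to $E_{y,\rho_0^jr}$ for $j\ge1$. We get $\sigma_E(y,\rho)\le\varepsilon_0$ for all $y\in\Gamma\cap B\cap B_{r/4}(x)$ and all $\rho\le\rho_0r$.

By (1.3), every blow-up limit at $x$ satisfies the hypothesis of Theorem 4.1, so its positivity set is a half-space. Using (1.3) again, $\sigma_E(x,\rho)\to0$ as $\rho\to0$. Now Theorem 2.1(d) applies. ∎

Our main result is the following.

**Theorem 6.1.** *Given $N\ge2$ and $\eta>0$, there is $p_0>1$, depending only on $N$ and $\eta$, such that every minimizer $u$ satisfies:*

1. *If $N\le7$, then $\Sigma(u)\cap\{p\le p_0\}=\emptyset$.*
2. *If $N=8$, every point of $\Sigma(u)\cap\{p\le p_0\}$ is isolated in $\Sigma(u)$.*
3. *If $N\ge9$, then $\mathcal H^{N-8+\eta}(\Sigma(u)\cap\{p\le p_0\})=0$.*

*For $N\le8$, $p_0$ can be taken to be an absolute constant.*

*Proof.* In each case we choose $\delta\le\delta_0$, depending only on $N$ and, in case 3, on $\eta$. We then set $p_0=1+\min\{m_\delta,\frac12\}$. Fix $x_0\in\Gamma$ with $p(x_0)\le p_0$, so that (6.1) holds.

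**Case $N\le7$.** Here $\mathcal M$ consists of half-spaces. For small $\delta$, (1.3) gives $\sigma_E(x_0,r_0)\le\varepsilon_0$, and Lemma 6.1 applies.

**Case $N\ge9$.** Let $d=N-8+\eta$ and $F\in\mathcal M$. By Theorem A.1(c), the singular points of $\partial F$ in $\overline{B_1}$ are covered by finitely many open balls whose radii satisfy $\sum(2\rho_i)^d\le\frac12$. The rest of $\partial F\cap\overline{B_1}$ is a compact set of smooth points, so $\sigma_F(\cdot,2\rho_F)\le\varepsilon_0/4$ there for some $\rho_F\le1$.

By (1.3), every $G$ in a neighborhood of $F$ satisfies $\sigma_G(\cdot,\rho_F)\le\varepsilon_0$ on the part of $\partial G\cap\overline{B_1}$ outside these balls. Since $\mathcal M$ is compact, these neighborhoods cover the $\delta$-neighborhood of $\mathcal M$ for some $\delta$.

Let $S=\Sigma(u)\cap B$, $x\in S$ and $r\le r_0$. By (6.1) and Lemma 6.1, $S\cap\overline{B_r(x)}$ is covered by balls centered on $S$ whose radii satisfy $\sum r_i^d\le r^d/2$. Iterating, we get $\mathcal H^d(S)=0$.

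**Case $N=8$.** As in [E], we use the fact that cones have only finitely many densities. Let $\Theta$ and $\mathcal C$ be as in Theorem A.1(d), and put $D(F)=\Theta(F)-\Theta(2F)\ge0$. The cones form a compact family and are smooth away from $0$. So, by Theorem A.1(b) and (1.3), there are $\kappa,\rho\in(0,1)$ such that
$$F\in\mathcal M,\ D(F)\le2\kappa,\ \mathbf d(G,F)\le\kappa\quad\Longrightarrow\quad\sigma_G(y,\rho)\le\varepsilon_0\ \text{ for }y\in\partial G,\ \tfrac12\le|y|\le1.\tag{6.2}$$

Choose a finite set $T$, disjoint from $\Theta(\mathcal C)$, that meets every interval of length $\kappa$ in $[0,\max_{\mathcal M}\Theta]$. By compactness there is $\mu\in(0,\kappa)$ such that $D(F)\ge\mu$ whenever $\operatorname{dist}(\Theta(F),T)\le\mu$.

Pick $F_j\in\mathcal M$ within distance $\delta$ of $E_{x_0,2^{-j}r_0}$, and write $\Theta_j=\Theta(F_j)$. If $\delta\le\kappa$ is small, uniform continuity gives
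$$\Theta_{j+1}\le\Theta_j-D(F_j)+\mu.$$
It follows that, for $t\in T$, the inequality $\Theta_j\le t$ implies $\Theta_{j+1}\le t$. On the other hand, if $D(F_j)>2\kappa$, then $\Theta_{j+1}\le t<\Theta_j$ for some $t\in T$. This happens at most once for each $t$.

So $D(F_j)\le2\kappa$ for all large $j$. By (6.2) and Lemma 6.1, a punctured neighborhood of $x_0$ contains no singular points. ∎

Combining this with [LW2, Theorems 5.2 and 5.4, Corollaries 5.1 and 5.2] gives the following.

**Corollary 6.1.** *If $N\le7$ and $p_{\max}\le p_0$, the whole free boundary of a minimizer is locally a $C^{1,\alpha}$ hypersurface, and $|\nabla u|=\lambda^*$ holds on it in the classical sense. It is analytic if $p$, $f$ and $\lambda$ are analytic.*

For the other exponents we use [DNY]. Their theorem states that, for a compact interval $I\subset(1,\infty)$ and $N\ge3$, there is $\eta=\eta(N,I)>0$ such that $\mathcal H^{N-2-\eta}(\Sigma(v))=0$ for every nonnegative minimizer $v$ of $\int(|\nabla v|^p+\chi_{\{v>0\}})$ with $p\in I$. For $N=2$ it states that $\Sigma(v)=\emptyset$. After multiplying $v$ by a constant, this applies to $\mathcal G_p$.

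**Corollary 6.2.** *Let $u$ be any minimizer. If $N=2$, then $\Sigma(u)=\emptyset$. If $N\ge3$, then $\mathcal H^{N-2-\eta}(\Sigma(u))=0$ for some $\eta>0$ depending only on $N$ and $p_{\max}$.*

*Proof.* By Theorem 2.1(d) and (1.3), limits of singular points of a blow-up sequence are singular points of its limit. This settles $N=2$.

For $N\ge3$, let $p_0=p_0(N,1)$ and $I=[p_0,\max\{2,p_{\max}\}]$. Take $\eta=\min\{\frac12,\eta(N,I)\}$ and $d=N-2-\eta$. Suppose $\mathcal H^d(\Sigma(u))>0$. By Theorem 6.1, $\Sigma(u)$ has a point $x_0$ of positive upper $\mathcal H^d_\infty$-density with $p(x_0)\in I$. As in Federer's argument [M, Chapter 28], some blow-up limit $v$ at $x_0$ then has $\mathcal H^d_\infty(\Sigma(v))>0$. This contradicts [DNY]. ∎

## Appendix A

We first list the facts on perimeter minimizers used above.

**Theorem A.1.**

(a) *There is $\vartheta\in(0,|B_1|)$ such that a local perimeter minimizer with $|F\cap B_1|\le\vartheta$ has $|F\cap B_{1/2}|=0$. The family $\mathcal M$ is compact, and convergence in $\mathcal M$ implies weak convergence of the perimeter measures.*

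(b) (De Giorgi) *There are $\varepsilon_*,C_*>0$ such that, if $F\in\mathcal M$ and $\sigma_F(0,1)\le\varepsilon_*$, then $\sigma_F(y,\rho)\le C_*\rho$ for $y\in\partial F\cap B_{1/2}$ and $\rho\le\frac14$.*

(c) (Simons, Federer) *If $N\le7$, every $F\in\mathcal M$ is a half-space. If $N\ge8$, $\partial F$ is smooth outside a closed set of dimension at most $N-8$.*

(d) *The function $\Theta(F)=\int_{\partial F}e^{-|x|^2}d\mathcal H^{N-1}$ is continuous on $\mathcal M$. It satisfies $\Theta(2F)\le\Theta(F)$, with equality exactly on the set $\mathcal C$ of cones with vertex $0$. If $N=8$, then $\Theta(\mathcal C)$ is finite.*

See [G] and [M]. The inequality in (d) is the integrated monotonicity formula. The finiteness is a consequence of the Łojasiewicz–Simon inequality [S]; see [E].

Finally, we show that the foliation of [BDG] survives small scale-invariant perturbations. We use the coordinates of Section 5.

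**Lemma A.1.** *There is $\eta_0>0$ with the following property. Let $a,b\in C^1(0,\infty)$ satisfy $|a|+|b|+r|a'|+r|b'|\le\eta_0$. Then there is a continuous unit field $\mathbf n$ on $\mathbb R^8\setminus\{0\}$ such that, in the sense of distributions,*
$$r\operatorname{div}\mathbf n=b(r)-a(r)\,\mathbf n\cdot e_r.\tag{A.1}$$
*Moreover, suppose that a smooth hypersurface $\{r=r(\theta),\ 0\le\theta<\theta_0\}$ has a unit normal that equals $e_r$ at $\theta=0$ and satisfies (A.1). Then this normal coincides with $\mathbf n$.*

*Proof.* We foliate $\mathbb R^8\setminus\{0\}$ by $O(4)\times O(4)$-invariant solutions of the mean curvature equation (A.1).

Near $\{\theta=0\}$, such a solution is a graph $|x^1|=h(\varrho)$, $\varrho=|x^2|$, with
$$\frac{h'}{\sqrt{1+h'^2}}=\frac1{\varrho^3}\int_0^\varrho\Big(\frac3{h\sqrt{1+h'^2}}-\frac{b-a\,\mathbf n\cdot e_r}r\Big)t^3\,dt.$$
By the contraction principle there is a unique local solution with $h(0)=e^\mu$, and it is $C^1$ in $\mu\in\mathbb R$. Away from $\{\theta=0\}$ we write it as $\theta=\theta_\mu(s)$, with $s=\log r$. Then $\dot\theta=\cot\gamma$, and (A.1) becomes
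$$\ddot\theta=(1+\dot\theta^2)\Big(6\cot2\theta-(7+a)\dot\theta+b\sqrt{1+\dot\theta^2}\Big).\tag{A.2}$$

**The unperturbed family.** For $a=b=0$, the linearization of (A.2) at $(\theta,\dot\theta)=(\frac\pi4,0)$ is $\ddot z+7\dot z+12z=0$, with exponents $-3$ and $-4$. The leaves are the dilations $\bar\theta(s-\mu)$ of the solution described by Lemma 5.1 with $m=0$. Thus
$$\cot2\bar\theta<\dot{\bar\theta}<\tfrac74\cot2\bar\theta.$$
Hence $\bar\theta\to\frac\pi4$, and the upper bound excludes the exponent $-4$. So $z=-\partial_\mu\theta_\mu=\dot{\bar\theta}$ is positive, and $\dot z/z\to-3$ as $s\to\infty$.

**A trapping region.** Let $\mathcal U$ be a small ellipse around $(\frac\pi4,0)$, given by a quadratic Lyapunov function of the linearization. For small $\eta_0$ it is forward invariant under (A.2). In $\mathcal U$, variations and differences of solutions satisfy
$$\ddot z+A(s)\dot z+B(s)z=0,\tag{A.3}$$
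with $(A,B)$ as close to $(7,12)$ as we wish. We draw two conclusions.

First, by the Lyapunov function, nonzero solutions of (A.3) on $\mathbb R$ are unbounded as $s\to-\infty$. Second, $Q=\dot z/z$ satisfies $\dot Q=-Q^2-AQ-B$. The right side is positive at $Q=-\frac72$ and negative at $Q=-\frac52$, so $[-\frac72,-\frac52]$ is forward invariant for $Q$.

**The perturbed family.** Fix $s_0$ so that, at $s=\mu+s_0$, the unperturbed leaf lies in the interior of $\mathcal U$ and has $Q\in(-\frac72,-\frac52)$. The hypothesis on $a,b$ is invariant under dilations. So, for small $\eta_0$, continuous dependence gives the same two properties for every $\mu$. It also gives $z=-\partial_\mu\theta_\mu>0$ for $\mu<s\le\mu+s_0$; near $\{\theta=0\}$ this follows from $\partial_\mu h>0$.

Consequently $z>0$ for all $s>\mu$, and
$$|z|+|\dot z|\le Ce^{-\frac52(s-\mu)}\qquad\text{for }s\ge\mu+s_0.$$
As $\mu\to-\infty$, the functions $\theta_\mu$ therefore increase and converge in $C^1_{\rm loc}$ to an entire solution $\theta_*$ that stays in $\mathcal U$. The leaves foliate $\{\theta<\theta_*(s)\}$.

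The substitution $\theta\mapsto\frac\pi2-\theta$, $b\mapsto-b$ gives a second family, starting from $\{\theta=\frac\pi2\}$. Its limit leaf is again $\theta_*$, because the difference of the two limits is a bounded entire solution of (A.3).

The two families and $\theta_*$ thus foliate $\mathbb R^8\setminus\{0\}$, with a continuous unit normal $\mathbf n$. This field is $C^1$ and satisfies (A.1) away from the limit leaf and the sets $\{\theta=0\}$ and $\{\theta=\frac\pi2\}$. By continuity, (A.1) holds across these sets in the sense of distributions. The last assertion follows from the uniqueness of the leaf with a given $h(0)$. ∎
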